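\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{A short proof of the estimate for the number of
one-parameter families of modules over a tame algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\newcommand{\rad}{\mathop{\rm Rad}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\maketitle

\begin{abstract}
Br\"ustle and Sergeichuk proved that a block matrix problem of tame type has at most $4^s$ canonical parametric matrices of a given size, where $s$ counts the free entries. They deduced an estimate for the number $f(d,A)$ of series of modules of dimension at most $d$ over a tame algebra $A$.

We give a short proof of both results. It applies Bezout's inequality to the variety of triples formed by a partially reduced matrix and two matrices that preserve its reduced part. The second estimate is obtained in the slightly stronger form
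$$
f(d,A)\le 4^{d^2(\delta_1^2+\dots+\delta_r^2)},
$$
in which $\delta_1,\dots,\delta_r$ are the dimensions of the indecomposable projective left $A$-modules.

{\it AMS classification:} 15A21; 16G60.

{\it Keywords:} Canonical matrices; Tame algebras; Bezout's inequality.
\end{abstract}

\section{Introduction}\label{s1}

Throughout, $k$ is an algebraically closed field of any characteristic, and all algebras and modules have finite dimension over $k$.

Gabriel, Nazarova, Roiter, Sergeichuk, and Vossieck \cite{gab} showed that the indecomposable modules of a given dimension over a tame algebra are represented by finitely many points and punched lines. Br\"ustle \cite{bru} gave an explicit bound for the number of these lines.

Sergeichuk \cite{ser} extended Belitski\u\i's algorithm \cite{bel} to linear matrix problems. He proved that in the tame case the indecomposable canonical matrices of each size fill finitely many points and straight lines. By Drozd's reduction \cite{dro}, these problems include the classification of modules over an algebra.

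Br\"ustle and Sergeichuk \cite{bs} then established two estimates:
\begin{itemize}
\item[(i)] A tame linear matrix problem has at most $4^s$ canonical parametric matrices of any size with $s$ free entries.

\item[(ii)] Over a tame algebra whose indecomposable projective left modules have dimensions $\delta_1,\dots,\delta_r$, the modules of dimension at most $d$ fall into at most
$\binom{d+r}{r}4^{d^2(\delta_1^2+\dots+\delta_r^2)}$ series.
\end{itemize}
The difficulty in (i) is that a block which can be made zero for general values of the parameters may survive for exceptional values, and these values must be counted. The proof in \cite{bs}, the only one known to us, writes out the linear systems that define them, separately for each way in which the block can be linked with parameters. It needs wildness criteria from inside the proof of the main theorem of \cite{ser}, a lemma on matrices of linear polynomials in two variables with a case analysis for two rows, and a count of the entries linked with each parameter.

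In this article, we replace all this by a comparison of dimensions. We consider triples $(M,S,T)$, in which $M$ is partially reduced and $S,T$ preserve its reduced part. The exceptional matrices $M$ have codimension at most $2$, while over them the dimension of the space of pairs $(S,T)$ jumps by at least $2$. They therefore yield irreducible components of a variety cut out by quadrics, and Bezout's inequality counts these components. Tameness enters only through the fact that indecomposable matrices depend on at most one parameter.

From \cite{bs} we keep the plan of proving a weighted inequality at each step of the algorithm, and the observation that a step involves at most two parameters; Bezout's theorem is used there for plane curves. Our contribution is the weight, a degree of the variety of triples, and the argument that it permits. Varieties of representations with one endomorphism are a classical tool for counting parameters (see \cite{kr}). Lemma \ref{l1} is a standard form of Bezout's inequality (cf.\ \cite{hei,hs}). Enomoto \cite{eno} recently used Bezout's inequality for quadrics to count brick chain filtrations.

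Section \ref{s2} recalls the algorithm. We prove (i) in Section \ref{s3}, and (ii), without the binomial factor, in Section \ref{s4}.

\section{Linear matrix problems and Belitski\u\i's algorithm}\label{s2}

The definitions and facts of this section come from \cite{ser}; see also \cite[Sect.~2]{bs}.

A {\it basic matrix algebra} is a unital algebra $\varGamma\subset k^{t\times t}$ of upper triangular matrices that contains the diagonal part of each of its elements. Two indices $a,b$ are {\it linked} if $g_{aa}=g_{bb}$ for all $g\in\varGamma$. A {\it linear matrix problem} is given by $\varGamma$ and a $\varGamma$-subbimodule ${\cal M}\subset k^{t\times t}$. Both spaces can be defined by linear equations, each involving only entries whose row indices are linked and whose column indices are linked.

Fix a size $\underline n=(n_1,\dots,n_t)$ with $n_a=n_b$ for linked $a,b$. Imposing the same equations on blocks of sizes $n_a\times n_b$, we get an algebra and a bimodule
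$$
\Lambda=\varGamma_{\underline n\times\underline n},\qquad
V={\cal M}_{\underline n\times\underline n}.
$$
Matrices $M,N\in V$ are {\it equivalent} if $N=S^{-1}MS$ for an invertible $S\in\Lambda$. The blocks are ordered by horizontal strips from bottom to top, and from left to right in each strip. A block is {\it free} if the equations of $\cal M$ do not express it through earlier blocks. The entries of free blocks are coordinates on $V$; their number is denoted by $s(\underline n)$.

We need the following property of problems of tame type \cite[Sect.~3]{ser}:
\begin{equation}\label{tame}
\parbox{27em}{for each size there is a finite union $L$ of points and lines such that every indecomposable matrix of this size is equivalent to a matrix from $L$.}
\end{equation}

Belitski\u\i's algorithm \cite[Sects.~1.4 and 2.4]{ser} reduces $M\in V$ successively in certain rectangles $B_1,B_2,\dots$ of free entries, called {\it boxes}. (The other entries require no reduction, and we skip them.) Write $M_B$ for the submatrix in a rectangle $B$, and put $[S,M]=SM-MS$. When $j$ boxes have been reduced, the transformations that preserve them are given by the invertible elements of the algebra
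\begin{equation}\label{stab}
\Lambda_j(M)=\{S\in\Lambda\mid [S,M]_{B_1}=0,\ \dots,\ [S,M]_{B_j}=0\}.
\end{equation}
This algebra depends only on the reduced boxes. It has the form $\varGamma'_{\underline n'\times\underline n'}$ for a basic matrix algebra $\varGamma'$ and a finer partition $\underline n'$, in which $B_1,\dots,B_j$ are unions of blocks. Thus it consists of upper block triangular matrices and contains their block diagonal parts. These parts form the algebra $\Delta$ of all block diagonal matrices with equal blocks in linked strips.

Let $\bar M\in V$ be obtained from $M$ by making the unreduced free entries zero. Then
\begin{equation}\label{comm}
[S,\bar M]=0\qquad\text{for all }S\in\Delta.
\end{equation}
Indeed, this matrix lies in $V$. It vanishes on the reduced boxes by \eqref{stab}, and on the other free blocks because $S$ is block diagonal.

The next box $B$ is the first unreduced free block of the partition $\underline n'$. If its position is $(a,b)$, then triangularity gives
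\begin{equation}\label{add}
[S,M]_B=[S,\bar M]_B+S_{aa}M_B-M_BS_{bb},\qquad S\in\Lambda_j(M).
\end{equation}
The matrices $[S,\bar M]_B$ with $S\in\Lambda_j(M)$ are the {\it additions} to $B$. By \eqref{comm}, they form a space that is closed under left and right multiplication by arbitrary square matrices, so it is zero or everything. There are three cases.
\begin{itemize}
\item[(I)] Every matrix is an addition. Then $M_B$ is made zero.

\item[(II)] All additions are zero and $a,b$ are not linked. Then $M_B$ is reduced to the form $\left[\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right]$.

\item[(III)] All additions are zero and $a,b$ are linked. Then $M_B$ is transformed by similarity, and is reduced to a {\it Weyr matrix}
$$
(\mu_1I+J_1)\oplus\dots\oplus(\mu_mI+J_m).
$$
Here the $\mu_i$ are distinct, and the $J_i$ are certain strictly upper triangular matrices of zeros and ones.
\end{itemize}
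The {\it form} of a reduced box is its matrix with the $\mu_i$ regarded as parameters. The list $\sigma$ of the cases and forms met in the first $j$ steps is a {\it shape}. It determines $\underline n'$, $\Delta$, and the position of the next box. Denote by $D_\sigma\subset V$ the set of matrices whose first $j$ boxes are reduced, with shape $\sigma$, and whose other free entries are zero. For $M\in D_\sigma$, we write $\Lambda_\sigma(M)$ for the algebra \eqref{stab}.

A shape is {\it complete} if no free entry is left unreduced. A complete shape $\sigma$ gives a parametric matrix, and we identify its domain of parameters with $D_\sigma$. Whenever a parameter takes only finitely many values on the domain, one substitutes each of them and splits the domain accordingly. The matrices that remain at the end are the {\it canonical parametric matrices}.

To make canonical forms unique, one also arranges the eigenvalues of each Weyr box according to an arbitrary linear order on $k$. The steps above do not depend on this normalization, and in $D_\sigma$ we admit all arrangements. Thus, as in \cite[Sect.~3]{bs}, a parameter counts as finite when the later boxes force it to be so.

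\section{The number of canonical parametric matrices}\label{s3}

In this section, the linear matrix problem is tame and the size $\underline n$ is fixed.

\begin{theorem}\label{t1}
For a linear matrix problem of tame type, the domains $D_\sigma$ of all complete shapes of size $\underline n\times\underline n$ have altogether at most $4^{s(\underline n)}$ irreducible components. In particular, there are at most $4^{s(\underline n)}$ canonical parametric matrices of this size.
\end{theorem}

The second assertion follows from the first. Indeed, a finite parameter is constant on each irreducible component, so the substitutions split $D_\sigma$ into disjoint nonempty unions of components. If one does not distinguish the zero boxes of cases (I) and (II), then some domains are united, which cannot increase the number of components.

We start with Bezout's inequality. By a variety we mean a locally closed subset of an affine space, and by a component an irreducible one. The degree of an irreducible variety $C$ is that of its projective closure. If a polynomial $f$ does not vanish identically on $C$, then the components of $C\cap\{f=0\}$ have dimension $\dim C-1$, and the sum of their degrees is at most $\deg f\cdot\deg C$ \cite[Theorem I.7.7]{har}. In particular, imposing linear equations never increases the sum of the degrees of the components. For a variety $X$, put
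$$
\|X\|=\sum_C 2^{\dim C}\deg C,
$$
where $C$ runs over the components of $X$.

\begin{lemma}\label{l1}
If $Z$ is defined in $X$ by equations of degree at most $2$, then $\|Z\|\le\|X\|$.
\end{lemma}

\begin{proof}
Impose the equations one at a time. Each component either is unchanged, or is replaced by components of dimension one less and of total degree at most twice its own.
\end{proof}

Let us describe one step of the algorithm on a whole set $D_\sigma$. Let $\sigma$ be an incomplete shape, and let its next box $B$ have position $(a,b)$ and $h\ge1$ entries. Denote by $D^0$ the set of those $M\in D_\sigma$ for which all additions to $B$ are zero, and put $D^+=D_\sigma\setminus D^0$. By \eqref{add}, the shapes $\tau$ that {\it extend} $\sigma$ by one box are of two kinds.
\begin{itemize}
\item[(a)] If $D^+\ne\varnothing$, case (I) gives one shape. It has $D_\tau=D^+$, and $\Lambda_\tau(M)$ is the subspace of codimension $h$ in $\Lambda_\sigma(M)$ given by $[S,M]_B=0$.

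\item[(b)] If $D^0\ne\varnothing$, one of the cases (II), (III) gives a shape for each possible form $F(\mu_1,\dots,\mu_m)$ of $B$, with $m=0$ in case (II). Let $U\subset k^m$ be the open set of vectors with distinct coordinates. Insertion of $F(\mu)$ into $B$ is an affine embedding that identifies $D^0\times U$ with $D_\tau$. The space $\Lambda_\tau(M,\mu)$ is given in $\Lambda_\sigma(M)$ by
\begin{equation}\label{lin}
S_{aa}F(\mu)=F(\mu)S_{bb}.
\end{equation}
This is a linear condition on the part of $S$ in $\Delta$. It depends neither on $M$ nor on $\mu\in U$, since the centralizer of a Weyr matrix is the product of the centralizers of the $J_i$.
\end{itemize}
It follows by induction that each $D_\sigma$ is a variety on which $l_\sigma:=\dim\Lambda_\sigma(M)$ is constant. Indeed, if this holds for $\sigma$, then the kernels \eqref{stab} form a vector bundle over $D_\sigma$. Hence $D^0$ is closed in $D_\sigma$, and (a) and (b) give the assertion for $\tau$.

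Tameness is used only in the next lemma.

\begin{lemma}\label{l2}
If a component $C^0$ of $D^0$ lies in a component $C$ of $D_\sigma$, then $\dim C^0\ge\dim C-2$.
\end{lemma}

\begin{proof}
Write $I$ as the sum of the minimal diagonal idempotents of $\Delta$. By \eqref{comm}, they commute with every $M\in D_\sigma$.
\medskip

{\it Part 1: $\dim\varepsilon D_\sigma\le1$ for each of these idempotents $\varepsilon$.} On the rows and columns selected by $\varepsilon$, the matrices $\varepsilon M$ are matrices of a fixed size for the same problem, with $\varepsilon\Lambda\varepsilon$ in place of $\Lambda$. The elements of $\varepsilon\Lambda\varepsilon$ that commute with $\varepsilon M$ lie in $\varepsilon\Lambda_\sigma(M)\varepsilon$, so they are triangular with scalar diagonal. Hence $\varepsilon M$ is indecomposable.

Each equivalence class meets $\varepsilon D_\sigma$ in a finite set. To see this, fix $M\in D_\sigma$, and let $M'\in D_\sigma$ be such that $\varepsilon M'$ is equivalent to $\varepsilon M$ and agrees with it on $B_1,\dots,B_{i-1}$. It suffices to show that there are finitely many possibilities for $(\varepsilon M')_{B_i}$. This submatrix is prescribed by $\sigma$, except for its diagonal in case (III). In that case, consider
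$$
N=\varepsilon M'+(I-\varepsilon)M.
$$
It is equivalent to $M$ and agrees with $M$ on $B_1,\dots,B_{i-1}$, so $N_{B_i}$ is similar to $M_{B_i}$. Since $N_{B_i}$ is triangular, its diagonal entries are among the eigenvalues of $M_{B_i}$, which proves the finiteness.

Now take $L$ from \eqref{tame} for the size of $\varepsilon M$. The pairs of equivalent matrices form a constructible subset of $\varepsilon D_\sigma\times L$. It projects onto $\varepsilon D_\sigma$ and has finite fibers over $L$. Therefore $\dim\varepsilon D_\sigma\le\dim L\le 1$.
\medskip

{\it Part 2: $D^0$ is determined by two summands.} Choose a position $(u,v)$ in $B$, and let $\varepsilon,\eta$ be the idempotents with $\varepsilon_{uu}=\eta_{vv}=1$; they may coincide. A matrix $M\in D_\sigma$ lies in $D^+$ if and only if, for some $S\in\Lambda$, the commutator $[S,M]$ vanishes on the reduced boxes but not at $(u,v)$. If $S$ has this property, then so has $\varepsilon S\eta$, because $[\varepsilon S\eta,M]=\varepsilon[S,M]\eta$. We may thus require $S\in\varepsilon\Lambda\eta$, and then
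$$
[S,M]=S(\eta M)-(\varepsilon M)S.
$$
Hence $D^0$ is a union of fibers of the map $\pi:M\mapsto(\varepsilon M,\eta M)$ on $D_\sigma$.

By Part 1, $\dim\pi(C)\le2$, so all components of the fibers of $\pi|_C$ have dimension at least $\dim C-2$. Take a point of $C^0$ that lies on no other component of $D^0$. A component of the fiber through this point lies in $D^0$, and hence in $C^0$.
\end{proof}

Consider the variety
$$
Y_\sigma=\{(M,S,T)\mid M\in D_\sigma,\ \ S,T\in\Lambda_\sigma(M)\}\subset V\times\Lambda\times\Lambda.
$$
It is a vector bundle of rank $2l_\sigma$ over $D_\sigma$. Its components are therefore its restrictions $Y_\sigma|_C$ to the components $C$ of $D_\sigma$. The {\it weight} of $\sigma$ is
\begin{equation}\label{weight}
w_\sigma=4^{-l_\sigma}\|Y_\sigma\|=\sum_C2^{\dim C}\deg(Y_\sigma|_C).
\end{equation}

\begin{lemma}\label{l3}
If the next box of $\sigma$ has $h$ entries, then
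$$
\sum_{\tau\text{ extends }\sigma}w_\tau\le4^hw_\sigma.
$$
\end{lemma}

\begin{proof}
Put $l=l_\sigma$, and define $Z\subset Y_\sigma$ by the quadratic equations
$$
[S,M]_B=0,\qquad [T,M]_B=0.
$$
The part $Z^0$ of $Z$ over $D^0$ is closed in $Z$ and is a vector bundle of rank $2l$. The part $Z^+$ over $D^+$ is open in $Z$ and is a vector bundle of rank $2l-2h$.

No component of $Z^0$ lies in the closure of a component of $Z^+$. Otherwise we would have components $C^0\subset C$ of $D^0$ and $D_\sigma$ with
$$
\dim C^0+2l<\dim C+2l-2h,
$$
contrary to Lemma \ref{l2}. So the components of $Z$ are exactly those of $Z^0$ and the closures of those of $Z^+$. By Lemma \ref{l1},
\begin{equation}\label{key}
\|Z^+\|+\|Z^0\|=\|Z\|\le\|Y_\sigma\|=4^lw_\sigma.
\end{equation}

The extension of kind (a), if it exists, has $Y_\tau=Z^+$ and $l_\tau=l-h$. Its weight is $4^{h-l}\|Z^+\|$.

For an extension of kind (b), each component of $Y_\tau$ is obtained from the corresponding component of $Z^0$ by imposing the linear condition \eqref{lin} on $S$ and $T$ and taking the product with $U$. This does not increase the degree, and it increases the dimension of the base by $m\le h$. By \eqref{weight}, $w_\tau\le2^h4^{-l}\|Z^0\|$. There are at most $2^h$ such extensions. Indeed, a form in case (II) consists of zeros and ones, and a form in case (III) is determined by its off-diagonal zeros and ones and by the set of diagonal positions at which a new parameter starts.

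The total weight is thus at most $4^{h-l}(\|Z^+\|+\|Z^0\|)$, and \eqref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $s_\sigma$ be the number of free entries left unreduced by $\sigma$. By Lemma \ref{l3} and induction on $s_\sigma$, the complete shapes that begin with $\sigma$ have total weight at most $4^{s_\sigma}w_\sigma$. For the empty shape, $s_\sigma=s(\underline n)$ and $Y_\sigma=\{0\}\times\Lambda\times\Lambda$, so $w_\sigma=1$. It remains to note that every component of a domain contributes at least $1$ to \eqref{weight}.
\end{proof}

A {\it separated matrix problem} is given by basic matrix algebras $\varGamma_1,\varGamma_2$ and a $\varGamma_1$-$\varGamma_2$-bimodule $\cal N$ of rectangular matrices. The first algebra gives the transformations of rows, and the second those of columns. This is the linear matrix problem with the algebra $\varGamma_1\times\varGamma_2$ and the bimodule $\left[\begin{smallmatrix}0&{\cal N}\\0&0\end{smallmatrix}\right]$, which has the same free entries \cite[Lemma 2.3]{ser}. So Theorem \ref{t1} contains the following statement.

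\begin{theorem}\label{t2}
A separated matrix problem of tame type has at most $4^s$ canonical parametric matrices of any size $\underline m\times\underline n$ with $s$ free entries.
\end{theorem}

\section{The number of series of modules}\label{s4}

Let $A$ be an algebra with radical $R$. Choose orthogonal primitive idempotents $e_1,\dots,e_r$ such that $Ae_1,\dots,Ae_r$ represent the isomorphism classes of indecomposable projective left modules, and put $\delta_i=\dim Ae_i$. Every right module $X$ has a minimal projective presentation
\begin{equation}\label{pres}
P\stackrel{\varphi}{\longrightarrow}Q\longrightarrow X\longrightarrow0,\qquad
P=\bigoplus_i(e_iA)^{p_i},\quad Q=\bigoplus_i(e_iA)^{q_i},
\end{equation}
in which $\varphi(P)\subset QR$.

We use Drozd's reduction \cite{dro} in the form given in \cite[Sect.~2.5]{ser}; see also \cite{cra}. The classification of maps $\varphi\in\Hom_A(P,QR)$ up to automorphisms of $P$ and $Q$ is the separated matrix problem $(\varGamma,\varGamma,\rad\varGamma)$, where $\varGamma$ is a basic matrix algebra Morita equivalent to $A$. This problem is tame if $A$ is tame. The size of its matrices is determined by the numbers $p_i,q_i$, and they have $\dim\Hom_A(P,QR)$ free entries. The canonical matrices of minimal presentations give the {\it canonical modules}, one in each isomorphism class. A {\it series} consists of the canonical modules that come from one canonical parametric matrix.

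\begin{theorem}\label{t3}
For an algebra $A$ of tame type, the number $f(d,A)$ of series of canonical right modules of dimension at most $d$ satisfies
$$
f(d,A)\le4^{d^2(\delta_1^2+\dots+\delta_r^2)}\le4^{d^2(\dim A)^2}.
$$
\end{theorem}

Since $1\le\binom{d+r}{r}\le(d+1)^r$, this implies the estimate of \cite[Theorem 4.1]{bs}:
$$
f(d,A)\le\binom{d+r}{r}4^{d^2(\delta_1^2+\dots+\delta_r^2)}\le(d+1)^r4^{d^2(\dim A)^2}.
$$

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\dim X\le d$ in \eqref{pres}. Since $Q/QR\simeq X/XR$, we have $q_1+\dots+q_r\le d$, and so
$$
\dim QRe_i\le d\dim Re_i\le d(\delta_i-1).
$$
The module $P$ is a projective cover of $K=\varphi(P)\subset QR$, whence
$$
p_i=\dim(K/KR)e_i\le\dim QRe_i\le d(\delta_i-1).
$$
The number of possible sizes is therefore at most
$$
\prod_i(d+1)\bigl(d(\delta_i-1)+1\bigr)\le\prod_i2^{d\delta_i},
$$
and for each of them the number of free entries is
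$$
\sum_ip_i\dim QRe_i\le d^2\sum_i(\delta_i-1)^2.
$$
By Theorem \ref{t2} and the inequality $d\delta_i\le d^2(2\delta_i-1)$,
$$
f(d,A)\le\prod_i2^{d\delta_i}\,4^{d^2(\delta_i-1)^2}\le\prod_i4^{d^2\delta_i^2}.
$$
The second inequality of the theorem holds because $\delta_1+\dots+\delta_r\le\dim A$.
\end{proof}

\end{document}
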